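\documentclass[oneside, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp threshold for the dyadic Hall MHD]{The sharp blow-up threshold for dyadic models of the Hall MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dai's dyadic models of the Hall magnetohydrodynamics, in which an intermittency dimension $\delta$ sets the strength of the nonlinearity. Blow-up was known for $\delta<-1$, assuming that the solution stays positive, and global regularity was known for $\delta=3$. We prove finite time blow-up for every $\delta<1$, with no sign condition on the data or on the solution. For $\delta<-1$, every sufficiently large datum leads to blow-up. Conversely, if $\delta\geq1$ and the shell ratio exceeds $\sqrt2$, every $H^1$ datum generates a unique global strong solution. For such ratios, including the usual ratio $2$, the exact threshold is therefore $\delta=1$.

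\bigskip

CLASSIFICATION CODE: 35Q35, 35B44, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

The incompressible Hall magnetohydrodynamics (Hall MHD) system
\begin{equation}\label{pde}
\begin{split}
u_t+u\cdot\nabla u-B\cdot\nabla B+\nabla p&=\nu\Delta u,\\
B_t+u\cdot\nabla B-B\cdot\nabla u+d_i\nabla\times((\nabla\times B)\times B)&=\mu\Delta B,\\
\nabla\cdot u=\nabla\cdot B&=0
\end{split}
\end{equation}
describes a plasma with velocity $u$, pressure $p$ and magnetic field $B$. The viscosity $\nu$, the resistivity $\mu$ and the ion inertial length $d_i$ are positive throughout this paper. The Hall term carries one derivative more than the other nonlinear terms. We ask how much this extra derivative helps singularities to form, in the setting of dyadic models. For the basic theory of (\ref{pde}) itself, see \cite{ADFL, CDL}.

Dyadic models keep one real amplitude for each frequency shell; they are surveyed in \cite{CDF}. The Katz--Pavlovi\'c (KP) model \cite{KP} of the Navier--Stokes equation has wavenumbers $\lambda_j=\lambda^j$, dissipation of size $\lambda_j^2$ and a nonlinearity of size $\lambda_j^\beta$. It preserves positivity, and its non-negative solutions are well understood. Cheskidov \cite{Ch} proved blow-up for large data when $\beta>3$. Barbato, Morandin and Romito \cite{BMR} proved regularity for $2<\beta\le\frac52$ and $\lambda=2$. Recently Zhang \cite{Zh} obtained regularity for smooth data when $\beta\le3$ and $\lambda^{8-2\beta}>2$. In the inviscid case, blow-up for data of arbitrary sign is due to Kiselev and Zlato\v s \cite{KZ}.

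Dai \cite{D1} derived dyadic models of (\ref{pde}) whose MHD terms have size $\lambda_j^\theta$ and whose Hall term has size $\lambda_j^{\theta+1}$. Here $\theta=\frac{5-\delta}2$, and $\delta$ is the intermittency dimension, with physical range $[0,3]$. She proved that strong solutions exist locally for $\delta>1$ and globally for $\delta=3$, and that positive solutions with large data blow up for $\delta<-1$. A similar blow-up theorem for the opposite sign of the coupling appears in \cite{D2}. Both theorems lie outside the physical range. Both also assume positivity at all times, which the coupling need not preserve. The problem of obtaining blow-up for larger $\delta$ is raised in \cite[Remark 1.6]{D2}, where the coupling terms are identified as the obstacle.

We solve this problem for both models. Theorem \ref{thm-blow} gives blow-up for every $\delta<1$ and every $\lambda>1$, without any sign assumption. A single high magnetic mode, with the fluid at rest, is an admissible datum. When $\delta<-1$ the theorem applies to all large data and all weak solutions. Theorem \ref{thm-strong} gives global regularity and uniqueness for $\delta\ge1$ and $\lambda^{1+\delta}>2$, again for data of arbitrary sign. Hence $\delta=1$ is the exact threshold when $\lambda>\sqrt2$. Whether it is also the threshold for $1<\lambda\le\sqrt2$ is left open.

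The blow-up proof does not use the quadratic Lyapunov functions of \cite{Ch, D1, D2}. We integrate the equations themselves in time. For a regular solution this bounds the time integrals of the squared amplitudes, regardless of signs. We then find, in every long block of shells, one shell through which little energy passes, and an iteration bounds the initial datum. The regularity proof uses the weighted estimate for time derivatives that appears in \cite{Zh} for non-negative solutions of the KP model; its weights come from the uniqueness proofs in \cite{BFM, BMR}. The new ingredient there is a one-sided bound for the magnetic field at high frequencies, which takes the place of positivity.

\section{Dyadic models for the Hall MHD}

Fix $\lambda>1$ and put $\lambda_j=\lambda^j$. For a sequence $v=(v_j)_{j\ge1}$, always extended by $v_0=0$, the KP nonlinearity of order $\beta$ is
\[K_j^\beta(v)=\lambda_{j-1}^\beta v_{j-1}^2-\lambda_j^\beta v_jv_{j+1}.\]
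We study the system
\begin{equation}\label{sys}
\begin{split}
a_j'&=-\nu\lambda_j^2a_j+K_j^\theta(a)-\sigma K_j^\theta(b),\\
b_j'&=-\mu\lambda_j^2b_j+\sigma\lambda_j^\theta(b_ja_{j+1}-a_jb_{j+1})+d_iK_j^{\theta+1}(b),
\end{split}
\end{equation}
for $j\geq1$, where $\theta=\frac{5-\delta}2$ and $\sigma\in\{1,-1\}$. The choice $\sigma=1$ is the model analyzed in \cite{D1}, and $\sigma=-1$ is that of \cite{D2}.

Write $U=(a,b)$, $U_j=(a_j,b_j)$ and $U(0)=U^0=(a^0,b^0)$. The energy of a shell obeys
\begin{equation}\label{shell}
\frac12\frac d{dt}|U_j|^2+\lambda_j^2(\nu a_j^2+\mu b_j^2)=\Pi_{j-1}-\Pi_j,
\end{equation}
with the flux
\begin{equation}\label{flux}
\Pi_j=\lambda_j^\theta(a_j^2-\sigma b_j^2)a_{j+1}+d_i\lambda_j^{\theta+1}b_j^2b_{j+1},\qquad \Pi_0=0.
\end{equation}
We also write (\ref{sys}) as $U'+AU=\mathcal B(U,U)$, where $(AU)_j=\lambda_j^2(\nu a_j,\mu b_j)$ and $\mathcal B$ is symmetric and bilinear. With $\overline U_j=|U_{j-1}|+|U_j|+|U_{j+1}|$, we have
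\begin{equation}\label{bil}
|\mathcal B_j(U,V)|\lesssim\lambda_j^{\theta+1}\overline U_j\overline V_j.
\end{equation}
Unless stated otherwise, constants $C$ and those implicit in $\lesssim$ depend only on $\theta,\lambda,\nu,\mu,d_i$ and on the Sobolev exponents involved.

\section{Notions of solutions}

Let $H^s$ be the space of sequences with $\|v\|_s^2=\sum_{j\ge1}\lambda_j^{2s}|v_j|^2<\infty$. The norm and scalar product of $H=H^0$ are denoted by $|\cdot|$ and $(\cdot,\cdot)$. The same notation is used for pairs $U=(a,b)$.

\begin{Definition}
A weak solution on an interval $I$ is a map $U:I\to H$ whose components are $C^1$ and satisfy (\ref{sys}). It is strong on $I$ if $\|U\|_1$ is bounded on compact subsets of $I$. It is smooth on $I$ if the same is true of $\|U\|_s$ for every $s$. A datum is smooth if it lies in every $H^s$.
\end{Definition}

\begin{Definition}
A weak solution on $[0,T]$ or $[0,\infty)$ is a Leray--Hopf solution if
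\begin{equation}\label{energy}
|U(t)|^2+2\int_{t_0}^t\left(\nu\|a\|_1^2+\mu\|b\|_1^2\right)ds\le|U(t_0)|^2\qquad\text{for all } t\ge t_0
\end{equation}
holds for $t_0=0$ and for almost every $t_0>0$.
\end{Definition}

For every $U^0\in H$, a subsequence of the Galerkin approximations converges componentwise, locally uniformly in time, to a Leray--Hopf solution on $[0,\infty)$. This is the construction in \cite[Theorem 5.2]{D1}, and the sign $\sigma$ plays no role in it. Summing (\ref{shell}) shows that a weak solution satisfies (\ref{energy}) with equality whenever $\int_{t_0}^t|\Pi_j|\,ds\to0$ as $j\to\infty$. In particular this is so for smooth solutions.

\begin{Lemma}\label{le-local}
Let $s_0=\max\{2,\theta\}$ and $U^0\in H^{s_0}$. There is a Leray--Hopf solution $U\in C([0,T];H^{s_0})$, with $T>0$ depending only on an upper bound for $\|U^0\|_{s_0}$. It is smooth on $(0,T]$, and on $[0,T]$ if $U^0$ is smooth.
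\end{Lemma}

\begin{proof}
By (\ref{bil}), $\|\mathcal B(U,V)\|_{s-1}\lesssim\|U\|_{s_0}\|V\|_s$. Also $\|e^{-tA}V\|_{s+r}\lesssim t^{-r/2}\|V\|_s$ for $r\ge0$. So for small $T$ the map
\[U\mapsto e^{-tA}U^0+\int_0^te^{-(t-t')A}\mathcal B(U,U)(t')\,dt'\]
is a contraction on a ball of $C([0,T];H^{s_0})$. For its fixed point, $\Pi_j\to0$ uniformly, which gives the energy equality. If $U$ is bounded in $H^s$ on $[t_1,T]$, the same estimates with $r=\frac32$ bound it in $H^{s+1/2}$ on $[t_2,T]$ for any $t_2>t_1$. For smooth data one may take $t_1=t_2=0$. Iteration gives smoothness.
\end{proof}

\section{Global existence of strong solutions}

This section treats the range $\delta\ge1$.

\begin{Theorem}\label{thm-strong}
Let $\theta\le2$ and $\lambda^{6-2\theta}>2$. For every $U^0\in H^1$, system (\ref{sys}) has exactly one Leray--Hopf solution on $[0,\infty)$. This solution is strong on $[0,\infty)$ and smooth on $(0,\infty)$. If $U^0$ is smooth, it is smooth on $[0,\infty)$.
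\end{Theorem}

\begin{Remark}
The condition on $\lambda$ reads $\lambda^{1+\delta}>2$, and it holds for all $\delta\ge1$ once $\lambda>\sqrt2$. It coincides with the condition of \cite{Zh} for the KP model of order $\theta+1$. The global result in \cite[Theorem 6.1]{D1} allows any $\lambda>1$ but requires $\theta\le1$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
We use the three lemmas below. If $U^0\in H^2$, Lemma \ref{le-local} gives a local solution which is smooth for $t>0$, and up to $t=0$ for smooth data. It is unique by Lemma \ref{le-unique}. By Lemma \ref{le-apriori}, applied from a positive time, its $H^2$ norm stays bounded on bounded intervals. Hence it extends to $[0,\infty)$.

For $U^0\in H^1$, take $U$ and $T$ from Lemma \ref{le-H1}. For almost every $t_0\in(0,T)$ we have $U(t_0)\in H^2$, and (\ref{energy}) holds from $t_0$. By Lemma \ref{le-unique}, $U$ agrees on $[t_0,\infty)$ with the global solution starting from $U(t_0)$. Thus $U$ is smooth on $(0,\infty)$ and strong on $[0,\infty)$. It also lies in $L^2_{\rm loc}([0,\infty);H^2)$, so Lemma \ref{le-unique} gives uniqueness.
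\end{proof}

Put $c_0=\min\{\nu,\mu\}$. The first lemma is the classical weak--strong uniqueness argument; see \cite{Fil} for the KP model.

\begin{Lemma}\label{le-unique}
Let $\theta\le2$, and let $U,\widetilde U$ be Leray--Hopf solutions on $[0,T]$ with the same datum. If $U\in L^2(0,T;H^2)$, then $U=\widetilde U$.
\end{Lemma}

\begin{proof}
Set $w=\widetilde U-U$. By (\ref{bil}), the series defining $(\mathcal B(\cdot,\cdot),\cdot)$ is absolutely bounded by a constant times the product of the $H^2$, $H^1$ and $H$ norms of its three arguments, in any order. Each trilinear expression below has $U$ as an argument, so it converges absolutely and is integrable in time.

For finitely supported $V$ we have $(\mathcal B(V,V),V)=0$. By polarization and density,
\[(\mathcal B(U,U),\widetilde U)+(\mathcal B(\widetilde U,\widetilde U),U)=(\mathcal B(w,w),U).\]
Integrate $(U_j\cdot\widetilde U_j)'$, sum over $j$, and combine the result with (\ref{energy}) for $U$ and $\widetilde U$. This gives
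\[|w(t)|^2+2c_0\int_0^t\|w\|_1^2\,ds\le-2\int_0^t(\mathcal B(w,w),U)\,ds\le C\int_0^t\|U\|_2\|w\|_1|w|\,ds.\]
The inequalities of Young and Gr\"onwall yield $w=0$.
\end{proof}

\begin{Lemma}\label{le-H1}
Let $\theta\le2$ and $U^0\in H^1$. There are $T>0$ and a Leray--Hopf solution on $[0,\infty)$ that belongs to $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$.
\end{Lemma}

\begin{proof}
A Galerkin approximation, extended by zero, satisfies (\ref{shell}) for all $j$ and has $H$ norm at most $|U^0|$. For it, set $G_k=\sum_{j>n}\lambda_j^{2k}|U_j|^2$, $k=1,2$. Since $|\Pi_j|\lesssim\lambda_j^3|U_j|^2|U_{j+1}|$,
\[\tfrac12G_1'+c_0G_2\le C_1G_1^{1/2}\left(G_2+\lambda_n^4|U^0|^2\right),\]
with $C_1$ independent of $n$ and of the truncation. Choose $n$ so that $C_1G_1(0)^{1/2}\le c_0/4$ for all truncations. As long as $C_1G_1^{1/2}\le c_0/2$, we have $G_1'+c_0G_2\le c_0\lambda_n^4|U^0|^2$. This therefore persists for a time $T>0$ independent of the truncation. The modes $j\le n$ are controlled by the energy, and the bounds pass to the limit by Fatou's lemma.
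\end{proof}

\begin{Lemma}\label{le-apriori}
Let $\theta\le2$ and $\lambda^{6-2\theta}>2$. If $U$ is a smooth solution on $[0,T)$ with $T<\infty$, then $\sup_{t<T}\|U(t)\|_2<\infty$.
\end{Lemma}

\begin{proof}
In this proof, constants may depend on $U$ and $T$, but not on $t\in[0,T)$. By the energy equality, $|U|$ is bounded and $\|U\|_1^2$ is integrable on $[0,T)$. Define
\[r_j=d_i\lambda_{j-1}^{\theta-1}b_j,\qquad g_j=\sigma\lambda^{1-\theta}\lambda_j^{\theta-2}a_j,\qquad h_j=\sigma\lambda_j^{\theta-2}a_{j+1}.\]
With $\omega=\lambda^{2\theta-4}\in(0,1]$, the magnetic equation becomes
\begin{equation}\label{r}
\lambda_j^{-2}r_j'=\omega r_{j-1}^2-(r_j+g_j)r_{j+1}-(\mu-h_j)r_j.
\end{equation}

\emph{Step 1: a one-sided bound.} Duhamel's formula and $\theta\le2$ give
\[\sup_{t<T}|a_j(t)|\le|a_j^0|+C\int_0^T\lambda_j^2\overline U_j^2\,dt,\]
and the right side tends to $0$ as $j\to\infty$. Let $\varepsilon=\mu/4$. Fix $n$ so that, for all $j\ge n$, we have $|r_j(0)|<\varepsilon$ and $|g_j|,|h_j|\le\varepsilon$ on $[0,T)$. We claim that
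\begin{equation}\label{lower}
r_j(t)>-\varepsilon\qquad\text{for all } j\ge n,\ t\in[0,T).
\end{equation}
Since $r_j\to0$ uniformly on compact subsets of $[0,T)$, a failure of (\ref{lower}) would occur at a first time $t_1>0$. At that time $r_j=-\varepsilon$, $r_j'\le0$ and $r_{j+1}\ge-\varepsilon$ for some $j\ge n$. But $0\le\varepsilon-g_j\le2\varepsilon$, so (\ref{r}) gives
\[\lambda_j^{-2}r_j'\ge(\varepsilon-g_j)r_{j+1}+(\mu-h_j)\varepsilon\ge-2\varepsilon^2+3\varepsilon^2>0.\]
This contradiction proves (\ref{lower}).

\emph{Step 2: the time derivative.} As in \cite{Zh}, we measure $U'$ with the weights $2^{-j}$. Set
\[D=\sum_{j\ge1}2^{-j}|U_j'|^2,\qquad D_1=\sum_{j\ge1}2^{-j}\lambda_j^2|U_j'|^2.\]
Smoothness allows us to differentiate $D$ term by term. In the contribution of the Hall term, the products $b_j'b_{j+1}'$ cancel:
\begin{align*}
&d_i\sum_{j\geq1}2^{-j}b_j'\left(2\lambda_{j-1}^{\theta+1}b_{j-1}b_{j-1}'-\lambda_j^{\theta+1}b_jb_{j+1}'-\lambda_j^{\theta+1}b_{j+1}b_j'\right)\\
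&\qquad=-\sum_{j\geq1}2^{-j}\lambda_j^2r_{j+1}(b_j')^2\le\frac\mu4\sum_{j\geq1}2^{-j}\lambda_j^2(b_j')^2+CD.
\end{align*}
Here we used (\ref{lower}) for the high modes and the energy bound for the finitely many others. The remaining nonlinear terms contribute at most
\[C\sum_{j\geq1}2^{-j}\lambda_j^2\,\overline U_j\,\overline{(U')}_j\,|U_j'|\le C\|U\|_1(DD_1)^{1/2}.\]
Therefore $\frac12D'+\frac34c_0D_1\le CD+C\|U\|_1(DD_1)^{1/2}$, and so $D'\le C(1+\|U\|_1^2)D$. Thus $D$ is bounded on $[0,T)$. With $q=2\lambda^{2\theta-6}<1$, it follows that
\begin{equation}\label{error}
\sum_{j\ge k}(\lambda_j^{-2}r_j')^2\le Cq^k\qquad\text{for all } k\geq 1.
\end{equation}

\emph{Step 3: uniform smallness of $r_j$.} Fix $t$, and let $Z_k=\sum_{j\ge k}r_j^2$ for $k\ge n$. Multiply (\ref{r}) by $r_j$ and sum over $j\ge k$:
\[\sum_{j\ge k}\left[(\mu-h_j)r_j^2+(1-\omega)r_j^2r_{j+1}+g_jr_jr_{j+1}\right]=\omega r_{k-1}^2r_k-\sum_{j\ge k}\lambda_j^{-2}r_j'r_j.\]
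By Step 1, the left side is at least $(\mu-3\varepsilon)Z_k=\varepsilon Z_k$. Hence (\ref{error}) and Young's inequality give
\begin{equation}\label{Z}
Z_k\le C\left(r_{k-1}^2|r_k|+q^k\right),\qquad k\ge n,
\end{equation}
with $C$ independent of $k$ and $t$. Taking $k=n$ and using the energy bound, we get $Z_n\le C$. Consequently, for each $N\ge n$, some $k\in(N,2N]$ satisfies $r_{k-1}^2+r_k^2\le C/N$. For this $k$, (\ref{Z}) yields
\[Z_{2N}\le Z_k\le C(N^{-3/2}+q^N).\]
So $r_j\to0$ uniformly on $[0,T)$.

\emph{Step 4: the $H^2$ bound.} By (\ref{shell}) and (\ref{flux}),
\begin{align*}
\frac12\frac d{dt}\|U\|_2^2+c_0\|U\|_3^2&\le(\lambda^4-1)\sum_{j\geq1}\lambda_j^4\Pi_j\\
&\le C\|U\|_1\|U\|_2\|U\|_3+(\lambda^4-1)\sum_{j\geq1}\lambda_j^6r_{j+1}b_j^2.
\end{align*}
By Step 3, the last term is at most $\frac{c_0}2\|U\|_3^2+C$. Therefore $\frac d{dt}\|U\|_2^2\le C\|U\|_1^2\|U\|_2^2+C$, and Gr\"onwall's inequality finishes the proof.
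\end{proof}

\section{Blow-up of solutions of arbitrary sign}

We turn to the range $\delta<1$ and to our main result.

\begin{Theorem}\label{thm-blow}
Let $\theta>2$ and $\lambda>1$. There are $\gamma>0$ and $M_0>0$, depending only on $\theta,\lambda,\nu,\mu,d_i$, for which the following holds.

{\rm(i)} Let $2<\theta\le3$, and let $U^0\in H$ satisfy $\|b^0\|_\gamma>M_0(1+|a^0|+|b^0|)$. Then every Leray--Hopf solution of (\ref{sys}) on $[0,1]$ with datum $U^0$ satisfies
\begin{equation}\label{blow1}
\limsup_{j\to\infty}\int_0^1\lambda_j^{\theta+1}|b_j|^3\,dt>0.
\end{equation}
In particular, $\|b\|_{(\theta+1)/3}^3$ is not integrable on $[0,1]$.

{\rm(ii)} Let $\theta>3$, and let $U^0\in H$ satisfy $\|a^0\|_\gamma+\|b^0\|_\gamma>M_0$. Then every weak solution of (\ref{sys}) on $[0,1]$ with datum $U^0$ satisfies
\begin{equation}\label{blow2}
\limsup_{j\to\infty}\int_0^1\left(\lambda_j^\theta|a_j|^3+\lambda_j^{\theta+1}|b_j|^3\right)dt>0.
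\end{equation}
In particular, $\|a\|_{\theta/3}^3+\|b\|_{(\theta+1)/3}^3$ is not integrable on $[0,1]$.
\end{Theorem}

\begin{proof}
We prove the contrapositive. Call a weak solution on $[0,1]$ \emph{regular} if either $2<\theta\le3$, it is a Leray--Hopf solution and (\ref{blow1}) fails, or $\theta>3$ and (\ref{blow2}) fails. In the second case $\int_0^1|\Pi_j|\,dt\to0$ by Young's inequality, so the energy equality holds. In both cases a regular solution therefore satisfies
\begin{equation}\label{R}
\sup_{[0,1]}|U|\le R,\qquad\int_0^1\|U\|_1^2\,dt\lesssim R^2,\qquad\text{where } R:=1+|a^0|+|b^0|.
\end{equation}
Lemma \ref{le-b} below shows that $\|b^0\|_\gamma\lesssim R$ for every regular solution. When $\theta>3$, Lemma \ref{le-a} adds $R\lesssim1$ and $\|a^0\|_\gamma\lesssim1$. Taking the smaller of the two exponents $\gamma$ and a large $M_0$, we obtain (\ref{blow1}) and (\ref{blow2}). The assertions on Sobolev norms follow from $\sum_j\lambda_j^\beta|v_j|^3\le\|v\|_{\beta/3}^3$.
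\end{proof}

\begin{Corollary}\label{cor}
Let $\lambda>\sqrt2$. Every smooth datum generates a smooth solution of (\ref{sys}) on $[0,\infty)$ if and only if $\theta\le2$, that is, $\delta\ge1$.
\end{Corollary}

\begin{proof}
For $\theta\le2$ use Theorem \ref{thm-strong}. For $\theta>2$ take $a^0=0$, and let $b^0$ have a single non-zero entry $b_n^0=\eta$. For any fixed $\eta\ne0$, Theorem \ref{thm-blow} applies once $n$ is large. The local smooth solution of Lemma \ref{le-local} then cannot be continued smoothly to $[0,1]$.
\end{proof}

\begin{Remark}
Compared with \cite[Theorem 7.1]{D1}, part (ii) removes the positivity assumption and bounds the blow-up time. It also lowers the exponents $\frac\theta3+\frac23\gamma$ and $\frac{\theta+1}3+\frac23\gamma$ in the conclusion to $\frac\theta3$ and $\frac{\theta+1}3$. Indeed, (\ref{blow2}) says that the solution leaves the dyadic analogue of the Onsager class of \cite{CCFS}.

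Theorem \ref{thm-blow} remains true, with the same $M_0$, for any smaller $\gamma\ge0$. The theorem in \cite{D1} is worded for all $\gamma>0$, but its proof is carried out for small $\gamma$. Some upper bound on $\gamma$ is necessary here. The Galerkin approximations satisfy
\[\frac12\frac d{dt}\|U\|_{\theta-1}^2+c_0\|U\|_\theta^2\lesssim\|U\|_{\theta-1}\|U\|_\theta^2,\]
so data that are small in $H^{\theta-1}$ have a solution bounded in $H^{\theta-1}\subset H^{(\theta+1)/3}$. Such data can be arbitrarily large in $H^\gamma$ if $\gamma>\theta-1$.
\end{Remark}

\begin{Remark}
For $\lambda>\sqrt2$, the range $\theta>3$ in part (ii) is also optimal. If $b\equiv0$, then (\ref{sys}) is the KP model of order $\theta$. For $2<\theta\le3$ and such $\lambda$, all its non-negative smooth data have global smooth solutions, by \cite[Theorem 1.2]{Zh}.
\end{Remark}

It remains to prove the bounds for regular solutions. We first study a single forced equation,
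\begin{equation}\label{scalar}
v_j'=\kappa K_j^\beta(v)+f_j\quad\text{on }[0,\tau],\qquad j\ge1,
\end{equation}
where $\kappa,\beta>0$, the $f_j$ are continuous and $v$ is bounded in $H$. Define
\begin{equation}\label{defX}
x_j=\lambda_j^{2\beta/3}\int_0^\tau v_j^2\,dt,\qquad X_j=2x_j+x_{j+1},\qquad S_n=\sup_{[0,\tau]}\Big(\sum_{j\ge n}v_j^2\Big)^{1/2}.
\end{equation}
Part (i) of the next lemma amounts to testing (\ref{scalar}) against the Kolmogorov profile $\lambda_j^{-\beta/3}$. A related computation underlies the stability of that profile in \cite{CFP}. A linear functional is also used in \cite{Zh} for blow-up of non-negative solutions on super-exponential shells.

\begin{Lemma}\label{le-scalar}
Let $v$ solve (\ref{scalar}).

{\rm(i)} For every $j\ge1$,
\[X_j-X_{j+1}\le\frac2\kappa\lambda_j^{-\beta/3}\Big(2S_{j+1}+\int_0^\tau|f_{j+1}|\,dt\Big).\]

{\rm(ii)} Assume that $\int_0^\tau\lambda_j^\beta|v_j|^3\,dt\to0$. There are $m\in\mathbb N$ and $C>0$, depending only on $\beta,\kappa,\lambda$, such that for every $n\ge1$
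\[S_{n+m}\le\tfrac12S_n+C\left(F_n+W_n^{1/2}+\tau^{-1}\lambda_n^{-\beta}\right),\]
where
\[F_n=\sum_{j>n}\Big(\frac{\lambda_n}{\lambda_j}\Big)^{\beta/3}\int_0^\tau|f_j|\,dt,\qquad W_n=\sum_{j>n}\int_0^\tau|f_jv_j|\,dt.\]
\end{Lemma}

\begin{proof}
(i) With $\tilde v_j=\lambda_j^{\beta/3}v_j$, we have
\[K_{j+1}^\beta(v)=\lambda_j^{\beta/3}(\tilde v_j^2-\tilde v_{j+1}\tilde v_{j+2})\ge\tfrac12\lambda_j^{\beta/3}(2\tilde v_j^2-\tilde v_{j+1}^2-\tilde v_{j+2}^2).\]
The integral of the right side over $[0,\tau]$ is $\frac12\lambda_j^{\beta/3}(X_j-X_{j+1})$. Now integrate the equation for $v_{j+1}$.

(ii) We may assume that $F_n$ and $W_n$ are finite. Here $C$ depends only on $\beta,\kappa,\lambda$, while $C_m$ may also depend on $m$. By H\"older's inequality $X_j\to0$. Summing (i) thus gives
\[X_k\le C\left(\lambda_k^{-\beta/3}S_n+\lambda_n^{-\beta/3}F_n\right),\qquad k\ge n.\]
Setting $Q_k=\lambda_k^\beta\int_0^\tau v_k^2\,dt=\lambda_k^{\beta/3}x_k$, we deduce
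\begin{gather}
Q_k\le CS_n+C_mF_n\qquad\text{for } n\le k\le n+m+1,\label{Q}\\
\sum_{k\ge n}\int_0^\tau v_k^2\,dt\le C\lambda_n^{-\beta}(S_n+F_n).\label{mean}
\end{gather}

Next we improve (\ref{Q}) for one index. Let $\rho=\lambda^{-\beta/2}<1$. Then
\[\int_0^\tau K_j^\beta(v)\,dt\ge Q_{j-1}-\frac\rho2(Q_j+Q_{j+1}).\]
Integrate (\ref{scalar}) and sum over $n<j\le n+m$. Since $|\sum_{n<j\le n+m}v_j|\le\sqrt m\,S_n$, we find
\[(1-\rho)\sum_{k=n}^{n+m-1}Q_k\le Q_{n+m}+Q_{n+m+1}+\frac1\kappa\left(2\sqrt m\,S_n+\lambda^{m\beta/3}F_n\right).\]
In view of (\ref{Q}), some $k\in[n,n+m-1]$ satisfies
\begin{equation}\label{good}
Q_k\le Cm^{-1/2}S_n+C_mF_n.
\end{equation}

For this $k$ let $\mathcal E(t)=\sum_{j>k}v_j(t)^2$. For $N>k$,
\[\frac12\frac d{dt}\sum_{k<j\le N}v_j^2=\kappa\lambda_k^\beta v_k^2v_{k+1}-\kappa\lambda_N^\beta v_N^2v_{N+1}+\sum_{k<j\le N}f_jv_j.\]
By assumption, the second term on the right tends to $0$ in $L^1(0,\tau)$ as $N\to\infty$. Hence
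\[\mathcal E(t)\le\mathcal E(s)+2\kappa Q_kS_n+2W_n\]
for all $s,t\in[0,\tau]$, in either order. Average over $s$, and use (\ref{mean}), (\ref{good}) and $k+1\le n+m$. This gives
\[S_{n+m}^2\le C\tau^{-1}\lambda_n^{-\beta}(S_n+F_n)+Cm^{-1/2}S_n^2+C_mF_nS_n+2W_n.\]
Fix $m$ with $Cm^{-1/2}\le\frac18$. By Young's inequality, the right side is at most $\frac14S_n^2+C_m(F_n^2+W_n+\tau^{-2}\lambda_n^{-2\beta})$, which proves (ii).
\end{proof}

From now on $\beta=\theta+1$. The velocity solves (\ref{scalar}) with order $\theta$, $\kappa=1$ and force $f^a$. The magnetic field solves it with order $\beta$, $\kappa=d_i$ and force $f^b$. The forces are
\[f_j^a=-\nu\lambda_j^2a_j-\sigma K_j^\theta(b),\qquad f_j^b=-\mu\lambda_j^2b_j+\sigma\lambda_j^\theta(b_ja_{j+1}-a_jb_{j+1}).\]
We denote the corresponding quantities in (\ref{defX}) by
\[x_j=\lambda_j^{2\theta/3}\int_0^\tau a_j^2\,dt,\qquad y_j=\lambda_j^{2\beta/3}\int_0^\tau b_j^2\,dt,\]
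and $X_j=2x_j+x_{j+1}$, $Y_j=2y_j+y_{j+1}$. Since $\theta-\frac\theta3-\frac{2\beta}3=-\frac23$, the Cauchy--Schwarz inequality gives
\begin{align}
\lambda_j^{-\theta/3}\int_0^\tau|f_j^a|\,dt&\lesssim\lambda_j^{2-2\theta/3}(\tau x_j)^{1/2}+\lambda_j^{-2/3}(y_{j-1}+y_j+y_{j+1}),\label{fa}\\
\lambda_j^{-\beta/3}\int_0^\tau|f_j^b|\,dt&\lesssim\lambda_j^{2-2\beta/3}(\tau y_j)^{1/2}+\lambda_j^{-2/3}\left((x_{j+1}y_j)^{1/2}+(x_jy_{j+1})^{1/2}\right).\label{fb}
\end{align}
The coupling terms carry the summable factor $\lambda_j^{-2/3}$ for every $\theta$. The resistive factor $\lambda_j^{2-2\beta/3}$ is summable exactly when $\theta>2$. The viscous factor $\lambda_j^{2-2\theta/3}$ is summable only for $\theta>3$, so for $\theta\le3$ we will use the dissipation bound in (\ref{R}) instead.

\begin{Lemma}\label{le-spectrum}
Let $\theta>2$. There is an index $J$, depending only on $\theta,\lambda,\nu,\mu,d_i$, with the following property. Let $U$ be a regular solution and $0<\tau\le1$; if $\theta\le3$, assume also $\tau\le1/R$. Then for all $j\ge J$,
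\begin{equation}\label{spec}
x_j\lesssim R\lambda_j^{-\theta/3}+\Gamma_j,\qquad y_j\lesssim R\lambda_j^{-\beta/3}+\tau\lambda_j^{4-4\beta/3},
\end{equation}
where $\Gamma_j=(R^4\tau)^{1/3}$ if $\theta\le3$, and $\Gamma_j=\tau\lambda_j^{4-4\theta/3}$ if $\theta>3$.
\end{Lemma}

\begin{proof}
By regularity and H\"older's inequality, $Y_j\to0$, and also $X_j\to0$ if $\theta>3$. If $\theta\le3$, then $X_j\to0$ because (\ref{R}) implies
\begin{equation}\label{diss}
\sum_{j\ge1}\lambda_j^{2-2\theta/3}X_j\lesssim R^2.
\end{equation}
So $X_n^*=\sup_{j\ge n}X_j$ and $Y_n^*=\sup_{j\ge n}Y_j$ are finite. For $j\ge n$, Lemma \ref{le-scalar}(i), (\ref{fa}) and (\ref{fb}) give
\begin{align}
X_j-X_{j+1}&\lesssim R\lambda_j^{-\theta/3}+\lambda_j^{2-2\theta/3}(\tau X_j)^{1/2}+\lambda_j^{-2/3}Y_n^*,\label{dX}\\
Y_j-Y_{j+1}&\lesssim R\lambda_j^{-\beta/3}+\lambda_j^{2-2\beta/3}(\tau Y_n^*)^{1/2}+\lambda_j^{-2/3}(X_n^*Y_n^*)^{1/2}.\label{dY}
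\end{align}
Sum (\ref{dY}) over $j\ge k$, take the supremum over $k\ge n$, and apply Young's inequality. Since $\beta>3$, we obtain
\begin{equation}\label{Ystar}
Y_n^*\lesssim R\lambda_n^{-\beta/3}+\tau\lambda_n^{4-4\beta/3}+\lambda_n^{-4/3}X_n^*.
\end{equation}

We claim that
\begin{equation}\label{Xstar}
X_n^*\lesssim R\lambda_n^{-\theta/3}+\Gamma_n+\lambda_n^{-2/3}Y_n^*.
\end{equation}
For $\theta>3$ this follows from (\ref{dX}) in the same way. For $\theta\le3$, put $\ell=(R^4\tau)^{1/3}$. Given $k\ge n$, let $N\ge k$ be the first index with $X_N\le\ell$. For $k\le j<N$ we have $X_j^{1/2}\le\ell^{-1/2}X_j$. Hence, by (\ref{diss}),
\[\sum_{k\le j<N}\lambda_j^{2-2\theta/3}(\tau X_j)^{1/2}\lesssim\tau^{1/2}\ell^{-1/2}R^2=\ell.\]
Summing (\ref{dX}) over $k\le j<N$ now proves (\ref{Xstar}).

Insert (\ref{Xstar}) into (\ref{Ystar}). If $\theta>3$, then $\lambda_n^{-4/3}\Gamma_n=\tau\lambda_n^{4-4\beta/3}$. If $\theta\le3$, then $\lambda_n^{-4/3}\Gamma_n\le R\lambda_n^{-\beta/3}$, because $\tau\le1/R$ and $\beta\le4$. In both cases
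\[Y_n^*\lesssim R\lambda_n^{-\beta/3}+\tau\lambda_n^{4-4\beta/3}+\lambda_n^{-2}Y_n^*.\]
The last term can be absorbed for $n\ge J$, with $J$ depending only on the parameters. This proves the bound for $y_n$. It also gives
\[\lambda_n^{-2/3}Y_n^*\lesssim\lambda_n^{-\theta/3}\left(R\lambda_n^{-1}+\tau\lambda_n^{2-\theta}\right)\lesssim R\lambda_n^{-\theta/3},\]
so the bound for $x_n$ follows from (\ref{Xstar}).
\end{proof}

Since $\theta>2$, the second bound in (\ref{spec}) implies, for $n\ge J$,
\begin{equation}\label{lorentz}
\sum_{j\ge n}\lambda_j^\theta\int_0^\tau b_j^2\,dt\lesssim\sum_{j\ge n}\left(R\lambda_j^{-1}+\tau\lambda_j^{2-\theta}\right)\lesssim R\lambda_n^{-1}+\tau.
\end{equation}

\begin{Lemma}\label{le-b}
Let $\theta>2$. There is $\gamma>0$, depending only on the parameters, such that every regular solution satisfies $\|b^0\|_\gamma\lesssim R$.
\end{Lemma}

\begin{proof}
Set $\tau_n=R^{-1}\lambda_n^{-\theta}$ and
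\[s_n=\sup_{[0,\tau_n]}\Big(\sum_{j\ge n}b_j^2\Big)^{1/2}\le R.\]
Fix $n\ge J$ and take $\tau=\tau_n$. By (\ref{spec}),
\[x_j\lesssim R\lambda_n^{-\theta/3},\qquad y_j\lesssim R\lambda_n^{-\beta/3}\qquad\text{for all } j\ge n.\]
We apply Lemma \ref{le-scalar}(ii) to $b$. From (\ref{fb}),
\begin{align*}
F_n&\lesssim\lambda_n^{\beta/3}\left(\lambda_n^{2-2\beta/3}\lambda_n^{-\theta/2-\beta/6}+R\lambda_n^{-2/3}\lambda_n^{-(\theta+\beta)/6}\right)\\
&=\lambda_n^{3/2-\theta}+R\lambda_n^{-1/2}\lesssim R\lambda_n^{-1/2}.
\end{align*}
Since $|a_j|\le R$ and $\lambda_j^2\le R\lambda_j^\theta$, we have $|f_j^bb_j|\lesssim R\lambda_j^\theta(b_j^2+b_{j+1}^2)$. So (\ref{lorentz}) gives $W_n\lesssim R^2\lambda_n^{-1}$. Finally, $\tau_n^{-1}\lambda_n^{-\beta}=R\lambda_n^{-1}$. As $\tau_{n+m}\le\tau_n$, we conclude that
\begin{equation}\label{rec}
s_{n+m}\le\tfrac12s_n+CR\lambda_n^{-1/2},\qquad n\ge J.
\end{equation}

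Choose $\gamma\in(0,\frac14]$ with $\lambda^{2\gamma m}\le\frac32$, and set $z_n=\lambda_n^{2\gamma}s_n$. Then $z_{n+m}\le\frac34z_n+CR$ for $n\ge J$, while $z_n\lesssim R$ for $n<J+m$. By induction, $z_n\lesssim R$ for all $n$. Thus $|b_n^0|\lesssim R\lambda_n^{-2\gamma}$, and $\|b^0\|_\gamma\lesssim R$.
\end{proof}

\begin{Lemma}\label{le-a}
Let $\theta>3$. There is $\gamma>0$, depending only on the parameters, such that every regular solution satisfies $R\lesssim1$ and $\|a^0\|_\gamma\lesssim1$.
\end{Lemma}

\begin{proof}
Let $E_j=\int_0^1|U_j|^2\,dt$. By (\ref{spec}) with $\tau=1$,
\[\sum_{j\ge J}\lambda_j^2E_j\lesssim\sum_{j\ge J}\left(R\lambda_j^{2-\theta}+\lambda_j^{6-2\theta}\right)\lesssim R.\]
For $1\le j<J$, integrate the equations for $b_{j+1}$ and $a_{j+1}$ over $[0,1]$. Their coefficients are bounded in terms of $J$, so
\[\int_0^1b_j^2\,dt\lesssim R+E_{j+1}+E_{j+2},\qquad\int_0^1a_j^2\,dt\lesssim R+E_{j+1}+E_{j+2}+\int_0^1b_j^2\,dt.\]
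Downward induction gives $E_j\lesssim R$ for $j<J$. Hence $\int_0^1\|U\|_1^2\,dt\lesssim R$. A regular solution with $\theta>3$ satisfies the energy equality, and averaging it over $t\in[0,1]$ yields
\[|U^0|^2\lesssim\int_0^1\|U\|_1^2\,dt\lesssim R\lesssim1+|U^0|.\]
Therefore $R\lesssim1$.

Now fix $n\ge J$ and apply Lemma \ref{le-scalar}(ii) to $a$, with $\tau=\lambda_n^{-2}$. By (\ref{spec}), $x_j\lesssim\lambda_n^{-\theta/3}$ for $j\ge n$. By (\ref{lorentz}), $\sum_{j>n}\int_0^\tau|K_j^\theta(b)|\,dt\lesssim\lambda_n^{-1}$. Since $|a_j|\lesssim1$, it follows that
\begin{align*}
F_n&\lesssim\lambda_n^{\theta/3}\sum_{j>n}\lambda_j^{2-2\theta/3}(\tau x_j)^{1/2}+\lambda_n^{-1}\lesssim\lambda_n^{1-\theta/2}+\lambda_n^{-1}\lesssim\lambda_n^{-1/2},\\
W_n&\lesssim\sum_{j>n}\lambda_j^{2-2\theta/3}x_j+\lambda_n^{-1}\lesssim\lambda_n^{2-\theta}+\lambda_n^{-1}\lesssim\lambda_n^{-1}.
\end{align*}
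Also $\tau^{-1}\lambda_n^{-\theta}=\lambda_n^{2-\theta}\le\lambda_n^{-1}$. So the numbers $\sup_{[0,\lambda_n^{-2}]}(\sum_{j\ge n}a_j^2)^{1/2}$ satisfy (\ref{rec}), with the value of $m$ belonging to the velocity equation. The iteration at the end of the proof of Lemma \ref{le-b} gives $\|a^0\|_\gamma\lesssim1$ for some $\gamma>0$.
\end{proof}

\end{document}
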